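\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A parity obstruction to weak simultaneous resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{introduction}

Let $k$ be a field, and let $\Phi:Y\rightarrow X$ be a morphism of complete
$k$-varieties which is dominant and generically finite. One would like to make
$\Phi$ finite by birational modifications while keeping the source nonsingular.

\vskip .2truein
\noindent {\bf Question 1.}
Can $\Phi$ always be completed to a commutative diagram of $k$-varieties
\begin{equation}\label{eq1}
\begin{array}{rcl}
Y_1&\stackrel{\Phi_1}{\rightarrow}&X_1\\
{\scriptstyle\beta}\downarrow&&\downarrow{\scriptstyle\alpha}\\
Y&\stackrel{\Phi}{\rightarrow}&X
\end{array}
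\end{equation}
with $\alpha$ and $\beta$ proper and birational, $\Phi_1$ finite, $X_1$ normal
and $Y_1$ nonsingular?
\vskip .2truein

Abhyankar's ``weak simultaneous resolution global conjecture'' (page 144
\cite{Ab2}) predicts a positive answer for projective varieties. He had shown
earlier \cite{Ab1} that one cannot ask for $X_1$ to be nonsingular as well. For
that stronger problem see also Abhyankar and Gu \cite{AG}, who give
counterexamples among cyclic extensions, and Liu (Corollary 3.12 \cite{L}), who
solves it for double covers of excellent surfaces.

In characteristic zero, Cutkosky proved the local form of the conjecture
\cite{C1} and its Galois case (Theorem 6.1 \cite{C2}). The main theorem of
\cite{C2}, Theorem 3.1, is that the answer to Question 1 is nevertheless no. It
fails for a morphism of nonsingular projective surfaces over any algebraically
closed field of characteristic different from 2.

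Cutkosky's proof is the only one known to us. It starts from Abhyankar's example
(Theorem 11 \cite{Ab1}), which involves a valuation of rational rank 2 defined by
a continued fraction. Two cyclic extensions, of distinct prime degrees $p$ and
$q$, are realized formally as two sheets of a single map $Y\rightarrow X$. A
complete local ring of $X_1$ is then identified with a ring of invariants in two
ways, so that its local fundamental group has both order $p$ and order $q$.

In Theorem \ref{Theorem1} we give an elementary proof of Cutkosky's theorem, using
the map
\begin{equation}\label{eq2}
u=x^2y,\qquad v=y(y-1).
\end{equation}
The proof is valid over every field, so characteristic 2 is included. It also
gives examples in every dimension $\ge 2$ (Corollary \ref{Corollary1}).

The argument runs as follows. The points $(0,0)$ and $(0,1)$ of the line $x=0$
both map to the origin. The exponent of the highest power of $v$ dividing $u$ is
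1 at the first point and 0 at the second. If we follow these points along the
strict transform of the line, a blowup changes each exponent by 0 or 2. So on
$Y_1$ one exponent is odd and the other is even. But the two points have the same
image in $X_1$, and if $\Phi_1$ is finite and $X_1$ is normal, the exponent
depends only on this image.

The idea of placing two incompatible monomial maps above one point of $X$ is
Cutkosky's \cite{C2}. Our two lemmas are classical, and the first is also used in
\cite{C2}, where it is quoted from Abhyankar. What we add is the map (\ref{eq2})
and the comparison of exponents along a curve. These replace Abhyankar's example,
the irrational valuation and its extensions, the completions, the rings of
invariants and the fundamental groups.

\section{notations}

The field $k$ is arbitrary. A variety is an integral separated $k$-scheme of
finite type, and it is nonsingular if its local rings are regular. We regard the
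local rings of a variety $X$ as subrings of its function field $k(X)$. A dominant
morphism $Y\rightarrow X$ identifies $k(X)$ with a subfield of $k(Y)$.

We use the following standard facts.
\begin{enumerate}
\item[(A)] A rational map from a nonsingular surface to a complete variety,
defined on an open set $U$, becomes a morphism after finitely many blowups of
closed points not lying over $U$ (Tag 0C5H \cite{St}).
\item[(B)] A proper birational morphism of nonsingular surfaces is a finite
composition of blowups of closed points (Tag 0C5R \cite{St}).
\item[(C)] A rational map from a nonsingular variety to a complete variety is
defined outside a closed set of codimension $\ge 2$. This follows from the
valuative criterion of properness (Theorem II 4.7 \cite{Ha}).
\item[(D)] A normal Noetherian domain $A$ is the intersection of its
localizations at height one primes, and these are discrete valuation rings. Going
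down holds for every integral extension of domains $A\subset B$ (Theorems 11.5
and 9.4 \cite{M}).
\end{enumerate}
For projective surfaces over an algebraically closed field, (A) and (B) can also
be found in Section 3, Chapter IV \cite{Sh}.

\section{A counterexample of degree four}

Let
$$
\varphi:{\bf A}^2=\text{spec}(k[x,y])\rightarrow{\bf A}^2=\text{spec}(k[u,v])
$$
be defined by (\ref{eq2}). Since $y^2-y=v$ and $x^2=u/y$, the map $\varphi$ is
dominant and generically finite, of degree 4. It extends to a morphism
$\Phi:Y\rightarrow X$ of nonsingular projective surfaces which contain the two
affine planes as open sets. To see this, take $X={\bf P}^2$ and apply (A) to the
rational map from ${\bf P}^2$ to $X$ given by $\varphi$.

\begin{Theorem}\label{Theorem1}
Let $k$ be any field, and let $\Phi:Y\rightarrow X$ be any morphism of
nonsingular projective $k$-surfaces extending $\varphi$. Then $\Phi$ admits no
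commutative diagram (\ref{eq1}) with $\alpha$ and $\beta$ proper and birational,
$\Phi_1$ finite, $X_1$ normal and $Y_1$ nonsingular.
\end{Theorem}

\begin{Lemma}\label{Lemma1}
Let $\Phi_1:Y_1\rightarrow X_1$ be a finite dominant morphism of varieties, with
$X_1$ normal. Then for every $Q\in Y_1$,
$$
\mathcal O_{Y_1,Q}\cap k(X_1)=\mathcal O_{X_1,\Phi_1(Q)}.
$$
\end{Lemma}

\begin{proof}
Put $R=\mathcal O_{X_1,\Phi_1(Q)}$ and $S=\mathcal O_{Y_1,Q}$, so that
$R\subset S$. Let $f\in k(X_1)$ with $f\notin R$. By (D), $R$ has a height one
prime $\mathfrak p$ with $1/f\in\mathfrak pR_{\mathfrak p}$. By going down, $S$
has a prime $\mathfrak q$ with $\mathfrak q\cap R=\mathfrak p$. Then
$1/f\in\mathfrak qS_{\mathfrak q}$, so $f\notin S$.
\end{proof}

\begin{Lemma}\label{Lemma2}
Let $Y_1\rightarrow Y$ be a proper birational morphism of nonsingular surfaces.
Let $(x,v)$ be regular parameters at a closed point $P\in Y$, and let $C$ be a
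curve with local equation $x=0$ at $P$. Then the strict transform of $C$ on $Y_1$
has a single point $Q$ over $P$, and $(x/v^a,v)$ are regular parameters at $Q$
for some integer $a\ge 0$.
\end{Lemma}

\begin{proof}
We use induction on the number of blowups in (B), proving also that $x/v^a=0$ is
a local equation of the strict transform at $Q$. If there are no blowups, take
$a=0$. Blowing up a point other than $Q$ changes nothing near $Q$. If $Q$ is
blown up, the new strict transform meets the exceptional curve only at the point
with regular parameters $(x/v^{a+1},v)$, and its equation there is $x/v^{a+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem1}]
Assume that such a diagram is given, and put $K=k(u,v)=k(X_1)$. Let $C\subset Y$
be the affine line $x=0$, and let $D\subset X$ be the affine line $u=0$. Then
$\Phi$ restricts to the finite map $C\rightarrow D$ given by $v=y(y-1)$. It sends
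both $P=(0,0)$ and $P'=(0,1)$ to the origin $O$.

By (C), $\beta^{-1}$ and $\alpha^{-1}$ are defined outside finite sets. They thus
restrict to rational maps on the nonsingular curves $C$ and $D$. By (C) again,
these restrictions extend to morphisms $\gamma:C\rightarrow Y_1$ and
$\delta:D\rightarrow X_1$. Since (\ref{eq1}) commutes,
$\Phi_1\circ\gamma=\delta\circ\Phi$ on a dense open subset of $C$, and hence on
all of $C$. So the points $Q=\gamma(P)$ and $Q'=\gamma(P')$ of the strict
transform of $C$ have the same image $\delta(O)$ in $X_1$. Put
$S=\mathcal O_{Y_1,Q}$ and $S'=\mathcal O_{Y_1,Q'}$. By Lemma \ref{Lemma1},
\begin{equation}\label{eq3}
S\cap K=\mathcal O_{X_1,\delta(O)}=S'\cap K.
\end{equation}

As $y-1$ is a unit at $P$ and $y$ is a unit at $P'$, the functions $(x,v)$ are
regular parameters at both points. By Lemma \ref{Lemma2}, there are integers
$a,b\ge 0$ such that $(x/v^a,v)$ are regular parameters in $S$ and $(x/v^b,v)$
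are regular parameters in $S'$. From (\ref{eq2}),
$$
u=\frac{1}{y-1}\left(\frac{x}{v^a}\right)^2v^{2a+1}\ \text{ in }S,
\qquad
u=y\left(\frac{x}{v^b}\right)^2v^{2b}\ \text{ in }S'.
$$
In each product the first factor is a unit, and $v$ is a prime element which does
not divide the second factor. Hence, for $n\in{\bf Z}$,
$$
\frac{u}{v^n}\in S\iff n\le 2a+1,
\qquad\qquad
\frac{u}{v^n}\in S'\iff n\le 2b.
$$
All of the functions $u/v^n$ lie in $K$. Thus (\ref{eq3}) gives $2a+1=2b$, which
is absurd.
\end{proof}

\begin{Remark}
In characteristic 2 the map $\varphi$ is inseparable. For a separable example,
take $u=x^ey$ and $v=y(y-1)$, where $e\ge 2$ is not divisible by the
characteristic. The proof is unchanged, and ends with the impossible equation
$ea+1=eb$.
\end{Remark}

\section{Higher dimensions}

\begin{Corollary}\label{Corollary1}
Over every field $k$, and in every dimension $d\ge 2$, Question 1 has a negative
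answer for some morphism of nonsingular projective varieties.
\end{Corollary}

\begin{proof}
Let $\Phi$ be as in Theorem \ref{Theorem1}, and put $T={\bf P}^{d-2}$ and
$F=k(T)$. Assume that $\Phi\times\text{id}:Y\times T\rightarrow X\times T$ admits
a diagram as in Question 1. All four varieties in it dominate $T$. Passing to
their generic fibers over $T$ preserves integrality, normality and regularity. It
also preserves proper, birational and finite morphisms. We obtain a diagram of
the same kind for $\Phi_F:Y_F\rightarrow X_F$, contrary to Theorem
\ref{Theorem1} over the field $F$.
\end{proof}

\end{document}
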